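\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cN{{\mathcal N}}
\def\Wr{\operatorname{Wr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\End{\operatorname{End}}
\def\rk{\operatorname{rk}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}

\begin{document}
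\title[Prescribed ramification on an arbitrary curve]{Linear series and differential equations with prescribed ramification on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding, on a given compact Riemann surface of genus $g$, a linear series, or more generally a Fuchsian equation of order $N$ with given projective monodromy, all of whose ramification is of prescribed type. For general monodromy and $g\geq 2$ we solve the problem completely: subject to the Pl\"ucker formula, a solution exists if and only if there are at least $(N^2-1)(g-1)$ ramification points, whatever their types. For arbitrary monodromy and $g\geq 1$, and in particular for linear series, we show that the Pl\"ucker formula is the only obstruction as long as no point carries more than $1/(3N^{10}g)$ of the total ramification.
\end{abstract}

\maketitle
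\tableofcontents

\section{Introduction}

The Pl\"ucker formula computes the total weight of the ramification points of a linear series, and it is natural to ask for a converse. Given a curve, and a list of ramification sequences of the correct total weight, is there a linear series having exactly this ramification, at points which we are free to choose? For pencils, this is the pure-cycle case of the Hurwitz existence problem, with the added demand that the source curve be fixed in advance. If we allow multivalued sections with given monodromy, it becomes the Riemann--Hilbert problem for scalar differential equations, with the exponents at all of the apparent singularities prescribed.

In genus $0$ the answer is given by Schubert calculus \cite{EH83}. In higher genus, the Brill--Noether theorem of Eisenbud and Harris \cite{EH86} treats ramification imposed at general points of a general curve. However, for series of projective dimension $N-1$, nonnegativity of the Brill--Noether number means that weight at least $(N^2-1)g$ has been left unspecified, so this theory does not reach our question. More is known for pencils. On a general curve, Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} counted those having only triple points, and Lian \cite{Lia} studied pencils with arbitrary moving ramification. On an arbitrary curve, Artebani and Pirola \cite{AP} constructed functions all of whose ramification indices are odd.

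For differential equations, Ohtsuki \cite{Oht} bounded the number of apparent singularities needed to realize an irreducible representation on a given curve, but without control of their exponents. In order $2$, Gallo, Kapovich and Marden \cite{GKM} and Le Fils \cite{LF} determined which representations occur with given branching, but there the complex structure is an output of the construction. In this paper we prescribe the curve, the monodromy and all of the ramification at once, in any order.

Let $C$ be a compact connected Riemann surface of genus $g$, fix $N\geq 2$, and let $\rho:\pi_1(C)\to\PGL_N(\CC)$ be a representation. We consider $\rho$-equivariant holomorphic maps $f$ from the universal cover of $C$ to $\PP^{N-1}$ whose image is not contained in a hyperplane. Near $q\in C$ we write $f=[y_1:\dots:y_N]$, with the $y_k$ holomorphic and not all vanishing at $q$. If $a_1<\dots<a_N$ are the orders of vanishing at $q$ of functions in their span, the \textbf{ramification sequence} at $q$ is $\alpha=(\alpha_1,\dots,\alpha_N)$, where $\alpha_k=a_k-(k-1)$. Its \textbf{weight} is $|\alpha|=\sum_k\alpha_k$. By a \textbf{type} we mean a nonzero nondecreasing sequence of $N$ integers with $\alpha_1=0$. We say that $\rho$ is \textbf{realized on $C$ with types $\alpha^1,\dots,\alpha^n$} if some such $f$ has these ramification sequences at $n$ distinct points of $C$, and is unramified elsewhere.

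The flat $\PP^{N-1}$-bundle defined by $\rho$ is the bundle of lines in a vector bundle, whose degree modulo $N$ we denote by $\delta(\rho)$. The Pl\"ucker formula gives the necessary condition
\[
\sum_{i=1}^n|\alpha^i|\equiv\delta(\rho)\pmod N. \tag{$*$}
\]
Our first result is a complete solution of the problem for general monodromy.

\begin{mainthm}\label{thm:general}
Let $C$ be any curve of genus $g\geq 2$, and let $\alpha^1,\dots,\alpha^n$ be any types. If $n\geq(N^2-1)(g-1)$, then almost every $\rho$ satisfying $(*)$ is realized on $C$ with these types. If $n<(N^2-1)(g-1)$, then almost no $\rho$ is.
\end{mainthm}

This says nothing about any particular representation, and the trivial one is the most special of all. Our second result makes no assumption on $\rho$.

\begin{mainthm}\label{thm:every}
Let $C$ be any curve of genus $g\geq 1$, let $\rho$ be any representation, and let $\alpha^1,\dots,\alpha^n$ be a nonempty list of types satisfying $(*)$ and
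\[
\sum_i|\alpha^i|\geq 3N^{10}g\cdot\max_i|\alpha^i|.
\]
Then $\rho$ is realized on $C$ with these types. Moreover, the space of realizations has a smooth point at which it has the expected dimension $n-(N^2-1)(g-1)$.
\end{mainthm}

Taking $\rho$ to be trivial and $N=r+1$, we obtain the following.

\begin{maincor}\label{cor:series}
Suppose that $g\geq 1$, that $\sum_i|\alpha^i|=(r+1)(d+r(g-1))$, and that the inequality of Theorem \ref{thm:every} holds. Then every curve of genus $g$ has a basepoint-free ${\mathfrak g}^r_d$ whose ramification sequences are exactly $\alpha^1,\dots,\alpha^n$. For instance, given $e\geq 2$ and an even $n\geq 3072g$, every curve of genus $g$ has a map to $\PP^1$ with exactly $n$ ramification points, each of index $e$.
\end{maincor}

Some bound on the largest weight is needed in Theorem \ref{thm:every}, since a ramification index cannot exceed the degree of a map, and Theorem \ref{thm:general} shows that the number of points must grow linearly with $g$. On the other hand, the constant $3N^{10}$ is crude, and we do not determine the exact threshold for special representations.

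The paper is organized as follows. In \S\ref{sec:prelim} we translate the problem into one on sections of a vector bundle, and introduce the notion of an unobstructed section. In \S\ref{sec:general} we prove Theorem \ref{thm:general} by degenerating the connection to a Higgs field, so that a ramification sequence becomes a divisor on a spectral curve. For the simplest type, this correspondence is familiar from separation of variables; see for instance \cite{DM}. In \S\ref{sec:split} we split a ramification point of an unobstructed section into many points of prescribed types, by an analytic form of the smoothing argument for limit linear series \cite{EH86}. Splitting preserves weight modulo $N$, so it remains to find one unobstructed section whose weights, with at most one exception, are divisible by $N$. We do this in \S\ref{sec:every}. Intersection theory provides such a section, which may be obstructed, and we remove the obstructions by adding small clusters of new ramification points. The last step is modeled on the smoothing of combs in \cite{KMM} and \cite{GHS}.

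\subsection*{Notational conventions}
We write $K$ for the canonical bundle of $C$, and $\mu(E)$ for the slope of a vector bundle $E$. A ramification sequence is any nondecreasing sequence of $N$ nonnegative integers; unlike a type, it may have $\alpha_1>0$. We write $\alpha+k$ for $(\alpha_1+k,\dots,\alpha_N+k)$. A dot denotes a first-order variation. ``Almost every'' refers to Lebesgue measure on the smooth locus of the variety of representations.

\section{Preliminaries}\label{sec:prelim}

In this section we construct a smooth ambient space in which our ramification conditions can be imposed, and collect some elementary facts on transversality.

\subsection{Flat bundles and Wronskians}
We will work throughout in the following setting.

\begin{sit}\label{sit:basic}
Let $C$ have genus $g\geq 1$, and fix $p_0\in C$. Let $E$ be a vector bundle of rank $N$ on $C$, with a connection which is holomorphic away from $p_0$, and has at worst a simple pole at $p_0$, with scalar residue.
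\end{sit}

The connection makes $\PP(E)$ a flat bundle on all of $C$, and so defines a representation $\rho$. Every $\rho$ arises in this way. Indeed, $\pi_1(C\smallsetminus p_0)$ is free, so $\rho$ lifts to a representation $\tilde\rho$ of this group in $\GL_N(\CC)$, and the monodromy of $\tilde\rho$ around $p_0$ is a scalar. The associated flat bundle then extends across $p_0$ as required. Twisting by multiples of $p_0$, we can give $E$ any degree in the class $\delta(\rho)$. By the residue theorem, every nonzero subbundle of $E$ preserved by the connection has slope $\mu(E)$. We call such subbundles \textbf{flat}.

If $L$ is a line bundle, we say that a local frame of $E\otimes L$ is flat if it induces a flat trivialization of $\PP(E)$. Two flat frames differ by a constant matrix times a nonvanishing function. A section $v$ of $E\otimes L$ is \textbf{nondegenerate} if its coordinates $y_1,\dots,y_N$ in a flat frame are linearly independent. In this case $v$ has a ramification sequence at each point, and defines an equivariant map $f$ as in the introduction; the ramification sequences of $f$ are the sequences $\alpha-\alpha_1$. The Wronskians $\Wr(y_1,\dots,y_N)$ glue to a nonzero section
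\[
\Wr(v)\in H^0\bigl(\det(E\otimes L)\otimes K^{N(N-1)/2}\bigr),
\]
whose order at each point is the weight of the ramification sequence. If $\deg L=d$, the total weight is therefore
\begin{equation}\label{eq:plucker}
W_d:=\deg E+Nd+N(N-1)(g-1).
\end{equation}

For any nonzero section, the values in a flat frame span a constant subspace. By the identity theorem these subspaces glue, so the section is a nondegenerate section of $F\otimes L$ for a unique flat subbundle $F$.

\begin{lem}\label{lem:vanishing}
If $\mu(E)>(N+1)(g-1)$, then $H^1(E\otimes L)=0$ for every line bundle $L$ of nonnegative degree.
\end{lem}

\begin{proof}
Otherwise, there is a flat subbundle $F\subseteq E^\vee$ of some rank $k\geq 1$ such that $F\otimes L^{-1}\otimes K$ has a nondegenerate section. Its Wronskian is a nonzero section of a line bundle of degree at most $k(2g-2-\mu(E))+k(k-1)(g-1)$. Hence $\mu(E)\leq(k+1)(g-1)$, a contradiction.
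\end{proof}

\begin{notn}\label{not:S}
We say that $E$ is \textbf{large} if $\mu(E)>(N+1)(g-1)$. In this case, for $d\geq 0$ we denote by $\cS_d$ the space of pairs $(L,[v])$ with $L\in\Pic^d(C)$ and $[v]\in\PP H^0(E\otimes L)$.
\end{notn}

By Lemma \ref{lem:vanishing} and Riemann--Roch, $\cS_d$ is a projective bundle over $\Pic^d(C)$, and
\begin{equation}\label{eq:dim}
\dim\cS_d=W_d-(N^2-1)(g-1).
\end{equation}

\subsection{Unobstructed sections}
Let $J=(\CC[z]/z^M)^N$, where $M$ is always taken sufficiently large. For a ramification sequence $\alpha$, let $J_\alpha\subseteq J$ consist of the tuples whose span has ramification sequence exactly $\alpha$. Put $a_k=\alpha_k+k-1$. The span of any tuple near $J_\alpha$ has a unique basis of the form
\begin{equation}\label{eq:echelon}
z^{a_k}+\sum_{l\notin\{a_1,\dots,a_N\}}c_{kl}z^l,\qquad k=1,\dots,N,
\end{equation}
and $J_\alpha$ is the submanifold of codimension $|\alpha|$ cut out by the $c_{kl}$ with $l<a_k$. It is preserved by $\GL_N(\CC)$, by multiplication by units, and by changes of coordinate.

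\begin{defn}\label{def:unobstructed}
Suppose that $E$ is large, and let $(L,[v])\in\cS_d$ be nondegenerate. Let $q_1,\dots,q_m$ be all the points at which $v$ has nonzero weight, and $\alpha^1,\dots,\alpha^m$ the ramification sequences there. Taking jets in flat frames gives a map
\[
\cS_d\times C^m\to J^m,
\]
defined near $(L,[v],q_1,\dots,q_m)$. We say that $v$ is \textbf{unobstructed} if this map is transverse to $\prod_jJ_{\alpha^j}$ at this point.
\end{defn}

This is independent of the local choices involved. By \eqref{eq:dim}, near an unobstructed section the space of sections having the same ramification sequences is smooth of dimension $m-(N^2-1)(g-1)$.

\begin{rem}\label{rem:stages}
We will often check transversality in two stages. Suppose that $Z\subseteq Z'\subseteq X$ are submanifolds, and that $\varphi$ is a map to $X$ which is transverse to $Z'$. If some composition $\varphi\circ\psi$ has image in $Z'$, and is transverse to $Z$ as a map to $Z'$, then $\varphi$ is transverse to $Z$ at the corresponding point.
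\end{rem}

\begin{lem}\label{lem:basepoints}
In the notation of Definition \ref{def:unobstructed}, suppose that $v$ is unobstructed, and that $k_1,\dots,k_m\geq 0$. Then $v$ is unobstructed as a section of $E\otimes L(\sum_jk_jq_j)$, where it has ramification sequences $\alpha^j+k_j$.
\end{lem}

\begin{proof}
Put $k=\sum_jk_j$. Since $H^1(E\otimes L)=0$, the jet map on $\cS_{d+k}\times C^m$ is transverse to $\prod_jz^{k_j}J$. Adding zeros of orders $k_j$ at the marked points gives a map $\cS_d\times C^m\to\cS_{d+k}\times C^m$, which up to units multiplies the $j$th jet by $z^{k_j}$. Remark \ref{rem:stages} now applies.
\end{proof}

If $\tilde\rho$ varies holomorphically, with fixed monodromy around $p_0$, then $E$ and its flat frames vary holomorphically as well. By Lemma \ref{lem:vanishing}, the spaces $\cS_d$ form a smooth proper family. The implicit function theorem then gives the following.

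\begin{lem}\label{lem:open}
If there is an unobstructed section for some $\tilde\rho$, then for every nearby $\tilde\rho$ with the same monodromy around $p_0$, there is an unobstructed section with the same ramification sequences.
\end{lem}

Both of our degeneration arguments have the following form.

\begin{lem}\label{lem:rescale}
Let $U$ and $X$ be complex manifolds, and $Z\subseteq X$ a submanifold. Let $c(t,u)\in\CC^e$ and $Y(t,u,\gamma)\in X$ be holomorphic for $(t,u,\gamma)$ near $(0,u_0,\gamma_0)\in\CC\times U\times\CC^e$. Let $D_t$ be a diagonal matrix whose entries are positive powers of $t$. Suppose that:
\begin{itemize}
\item[(i)] $c(0,\cdot)$ vanishes at $u_0$, and is a submersion there;
\item[(ii)] $Y(0,u_0,\cdot)$ meets $Z$ transversely at $\gamma_0$.
\end{itemize}
Then for every small $t\neq 0$, the map $u\mapsto Y(t,u,D_t^{-1}c(t,u))$ is defined and meets $Z$ transversely at some point near $u_0$.
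\end{lem}

\begin{proof}
For $t=0$, the map $(u,\gamma)\mapsto(c(t,u)-D_t\gamma,\,Y(t,u,\gamma))$ meets $\{0\}\times Z$ transversely at $(u_0,\gamma_0)$. For small $t$, it therefore does so at a nearby point. When $t\neq 0$, the zero locus of its first component is the graph $\gamma=D_t^{-1}c(t,u)$, and the lemma follows by restricting to this graph.
\end{proof}

\section{General monodromy}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. We assume $g\geq 2$, and put $n_0=(N^2-1)(g-1)$.

Every component of $\operatorname{Hom}(\pi_1(C),\PGL_N(\CC))$ has dimension at least $(2g-1)(N^2-1)$, since $\pi_1(C)$ has $2g$ generators and one relation. Liebeck and Shalev \cite{LS} showed that this number is the dimension of the variety, and that there are exactly $N$ components of this dimension. All values of $\delta$ occur, so the representations with a given value form an irreducible variety. Their lifts $\tilde\rho$ form a $(\CC^*)^{2g}$-bundle over it.

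We fix the value given by $(*)$, and let $R$ be the open subset of irreducible lifts. It is nonempty by the theorem of Narasimhan and Seshadri, hence dense. We recall from \cite{Gol} that $R$ is smooth, and that its tangent space surjects onto $H^1(C,\ad\rho)$. The latter has dimension $2n_0$, and the trace form induces a nondegenerate alternating pairing on it. Fixing the degree of a large $E$, we write $\cS_R\to R$ for the family of the spaces $\cS_0$.

\subsection{The lower bound}
Necessity follows from an isotropy argument, of the kind used by Kawai \cite{Kaw} for unbranched projective structures.

\begin{prop}\label{prop:lower}
If the representations realized on $C$ with types $\alpha^1,\dots,\alpha^n$ form a set of positive measure, then $n\geq n_0$.
\end{prop}

\begin{proof}
After adding a zero of fixed large order at $p_0$, we may view the realizations of irreducible representations as the points of a locally closed analytic subset of $\cS_R\times C^n$. This is a countable union of manifolds. By Sard's theorem, one of them has a point near which the map to $R$ is a submersion, and the map to $C^n$ has constant rank. Let $T$ be the fiber of the second map near this point, lying over $(q_1,\dots,q_n)$. The image of the tangent space of $T$ in $H^1(C,\ad\rho)$ has dimension at least $2n_0-n$, so it suffices to show that this image is isotropic.

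Each point of $T$ gives an osculating flag $E_1\subset\dots\subset E_N=E$ of subbundles, with $\nabla E_k\subseteq E_{k+1}\otimes K$ away from $p_0$. If $L_k=E_k/E_{k-1}$, the induced map $L_k\to L_{k+1}\otimes K$ is holomorphic everywhere, and has divisor
\[
D_k=\sum_i(\alpha^i_{k+1}-\alpha^i_k)q_i.
\]
This divisor is constant on $T$. Thus $L_1^{-1}\otimes\bigoplus_kL_k$, together with the maps between its summands, is identified with the fixed bundle
\[
G=\bigoplus_{k=1}^NK^{1-k}(D_1+\dots+D_{k-1}).
\]
Choose $C^\infty$ splittings of the flags, varying smoothly over $T$. We obtain a family of flat connections on the fixed $C^\infty$ bundle $\PP(G)$. Their $(0,1)$-parts are upper triangular with constant diagonal, and their $(1,0)$-parts are constant below the diagonal. Hence for any variation $\dot A$ along $T$, the matrix $\dot A^{0,1}$ is strictly upper triangular, and $\dot A^{1,0}$ is upper triangular. For two such variations we have $\operatorname{tr}(\dot A\wedge\dot A')=0$ at every point, as desired.
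\end{proof}

\subsection{A local model}
The next lemma describes the limiting behavior of our sections near a ramification point. The use of iterated integrals and partial Wronskians is as in \cite{MV}.

\begin{lem}\label{lem:quasi}
Let $\xi_1,\dots,\xi_N\in\CC$ be distinct, and let $\alpha$ be a ramification sequence. Consider the affine space of tuples $Y_k=e^{\xi_k\zeta}P_k(\zeta)$, with $P_k$ monic of degree $\alpha_k$. Then the map to $J$ given by jets at $\zeta=0$ meets $J_\alpha$ transversely at some point.
\end{lem}

\begin{proof}
Put $\phi_k=e^{(\xi_{k+1}-\xi_k)\zeta}\zeta^{\alpha_{k+1}-\alpha_k}$, and consider the functions
\[
e^{\xi_1\zeta}\zeta^{\alpha_1}\int\phi_1\int\phi_2\cdots\int\phi_{k-1},\qquad k=1,\dots,N.
\]
Their span does not depend on the constants of integration. Integrating from $0$, we see that it has ramification sequence $\alpha$. On the other hand, we may choose each antiderivative to be an exponential times a polynomial. The exponents which occur are the nonzero numbers $\xi_k-\xi_j$, so integration preserves the degree of the polynomial. After scaling, we obtain a tuple $(Y_k)$ of the required form whose jet lies in $J_\alpha$.

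The affine space has dimension $|\alpha|$, so it remains to show that a variation $(\dot Y_k)$ tangent to $J_\alpha$ is zero. On $J_\alpha$, the Wronskian of any $j$ of the coordinates vanishes to order at least $\alpha_1+\dots+\alpha_j$. But $\Wr(Y_1,\dots,Y_j)$ is $e^{(\xi_1+\dots+\xi_j)\zeta}$ times a polynomial of exactly this degree, whose leading coefficient is a fixed Vandermonde determinant. Its variation is therefore zero. If $\dot Y_1=\dots=\dot Y_{j-1}=0$, it follows that $\dot Y_j$ lies in the span of $Y_1,\dots,Y_{j-1}$, and comparing exponents gives $\dot Y_j=0$. We conclude by induction on $j$.
\end{proof}

\subsection{Degeneration to a Higgs field}
We use the following result of Beauville, Narasimhan and Ramanan \cite{BNR}. For any given degree, there is a smooth connected curve $S$ in the total space of $K$, with $\pi:S\to C$ finite of degree $N$, such that $\pi_*H$ is stable for a general line bundle $H$ of that degree on $S$. The curve $S$ has genus $g+n_0$, and $\deg\pi_*H=\deg H-N(N-1)(g-1)$. Multiplication by the tautological form gives a Higgs field $\theta:\pi_*H\to\pi_*H\otimes K$. Away from the branch points, $\theta$ has distinct eigenvalues, and its eigenlines correspond to the sheets of $S$.

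\begin{prop}\label{prop:higgs}
Let $\alpha^1,\dots,\alpha^n$ be nonconstant ramification sequences, with $n\geq n_0$ and $\sum_i|\alpha^i|>2N^2(g-1)$. Then some large $E$ as in Situation \ref{sit:basic} has an unobstructed section with exactly these ramification sequences.
\end{prop}

\begin{proof}
We first solve the limiting problem on $S$. Given distinct points $q_1,\dots,q_n\neq p_0$ which are not branch points, and an ordering $q_{i1},\dots,q_{iN}$ of each fiber, put
\[
D(q)=\sum_{i,k}\alpha^i_kq_{ik}.
\]
We claim that for suitable choices, the locally defined map
\[
\Phi:\Pic^0(C)\times C^n\to\Pic(S),\qquad(L,q)\mapsto\cO(D(q))\otimes\pi^*L^{-1},
\]
is a submersion. The annihilator of the image of $d\Phi$ consists of the holomorphic forms $\omega$ on $S$ of trace zero such that $\sum_k\alpha^i_k\omega(q_{ik})=0$ in $K|_{q_i}$ for all $i$. If $\omega\neq 0$ has trace zero, its values on a general fiber are not all equal. Since $\alpha^i$ is nonconstant, the $i$th sum is then nonzero for some ordering of this fiber. The forms of trace zero have dimension $n_0\leq n$, so the claim follows by choosing the $q_i$ one at a time.

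Stability is open, and is preserved by twisting. Moving the $q_i$ slightly, we may therefore assume that $E=\pi_*H$ is stable, where $H=\cO(D(q))$. The obstruction to a connection on $E$ with residue $-\mu(E)$ at $p_0$ lies in $H^1(K\otimes\End E)$, which the trace identifies with $\CC$, and it vanishes by the residue theorem. Let $\nabla_0$ be such a connection. For $t\neq 0$, put
\[
\nabla_t=\nabla_0+\theta/t.
\]
We are then in Situation \ref{sit:basic}. We have $W_0=\sum_i|\alpha^i|$, so $E$ is large. The manifold $U=\cS_0\times C^n$ does not depend on $t$. Let $u_0\in U$ be given by the canonical section of $H$ and the points $q_i$.

For $(L,[v],q')$ near $u_0$, consider the $W_0$ equations saying that $v\in H^0(S,H\otimes\pi^*L)$ vanishes on $D(q')$. Such a section trivializes $H\otimes\pi^*L(-D(q'))$, so the zero scheme of these equations is the fiber of $\Phi$ over $H$. This is smooth of dimension $n-n_0$, which by \eqref{eq:dim} is equal to $\dim U-W_0$. The equations therefore have independent differentials at $u_0$.

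We now work near one of the $q_i$, omitting the index $i$. Choose a coordinate $z$ and a frame of eigenvectors of $\theta$, with eigenvalues $\xi_k(z)\,dz$. After a change of frame which is polynomial in $t$ and is the identity at $t=0$, we have
\[
t\nabla_{t}=t\,d+\bigl(\Xi(z,t)+t^{\alpha_N+1}B(z,t)\bigr)dz,
\]
with $\Xi$ and $B$ holomorphic, $\Xi$ diagonal, and $\Xi(z,0)=\diag(\xi_k(z))$. This is the usual formal diagonalization \cite{Was}: because the $\xi_k$ are distinct, the off-diagonal terms of order $t^m$ are removed by a change of frame $1+t^mX_m(z)$. For $u=(L,[v],q')$ near $u_0$, write the coordinates of $v$ in the new frame as
\[
f_k=\sum_{l\geq 0}c_{kl}(t,u)(z-q')^l.
\]
At $t=0$, the $c_{kl}$ with $l<\alpha_k$, taken over all $i$, are the equations of the previous paragraph. Also, $c_{k\alpha_k}(0,u_0)\neq 0$.

Put $z=q'+t\zeta$. The coordinates of $v$ in a flat frame are $\Psi f$, where
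\[
\partial_\zeta\Psi=\Psi\cdot(\Xi+t^{\alpha_N+1}B),\qquad\Psi|_{\zeta=0}=1.
\]
The matrix $\Psi$ is holomorphic in $(t,q',\zeta)$, and is diagonal modulo $t^{\alpha_N+1}$. Thus, if $\Delta=\diag(t^{\alpha_k})$, then $\Delta^{-1}\Psi\Delta$ extends holomorphically to $t=0$, with value $\diag(e^{\xi_k(q')\zeta})$. Introduce variables $\gamma_{kl}$ for $l<\alpha_k$, and set
\[
F_k=\sum_{l<\alpha_k}\gamma_{kl}\zeta^l+\sum_{l\geq\alpha_k}t^{l-\alpha_k}c_{kl}(t,u)\zeta^l,\qquad Y=\Delta^{-1}\Psi\Delta F.
\]
At $(t,u)=(0,u_0)$, this is the family of Lemma \ref{lem:quasi}, up to nonzero constant factors. If $t\neq 0$ and $\gamma_{kl}=t^{l-\alpha_k}c_{kl}(t,u)$, then $Y=\Delta^{-1}\Psi f$ gives the coordinates of $v$ in a flat frame.

Lemma \ref{lem:rescale}, applied to the jets of $Y$ at $\zeta=0$ for all $i$ at once, now shows that for small $t\neq 0$ the jet map of $(E,\nabla_t)$ meets $\prod_iJ_{\alpha^i}$ transversely. By \eqref{eq:plucker}, the resulting section has no other ramification.
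\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The second assertion is Proposition \ref{prop:lower}, so suppose $n\geq n_0$. Replace $\alpha^1$ by $\alpha^1+k$ with $k$ large; this does not change the ramification of the associated equivariant map. By Proposition \ref{prop:higgs} and Lemma \ref{lem:open}, some point of $R$ has an unobstructed section with these ramification sequences.

Consider the closed analytic subset of $\cS_R\times C^n$ on which the ramification sequence at the $i$th point is at least $\alpha^i$ for all $i$. Let $Z$ be its irreducible component through our section. The map $Z\to R$ is proper, and is a submersion at one point. Since $R$ is connected, it is surjective, and its fibers have dimension at least $\dim Z-\dim R$. The locus $Z'\subset Z$ on which two of the points coincide has smaller dimension than $Z$, so almost every fiber of $Z\to R$ has a point outside $Z'$. The corresponding section is nondegenerate, because $\tilde\rho$ is irreducible, and by \eqref{eq:plucker} it has exactly the required ramification.
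\end{proof}

\section{Splitting a ramification point}\label{sec:split}

We now explain how to replace a ramification point of an unobstructed section by a cluster of points of given types. The cluster is modeled on a space of polynomials, which plays the role of the aspect of a limit linear series on a rational tail.

\subsection{Results in genus zero}
For a ramification sequence $\alpha$, let $V_\alpha$ be the irreducible representation of $\GL_N(\CC)$ of highest weight $(\alpha_N,\dots,\alpha_1)$. Given a ramification sequence $\beta$, put $b_k=\beta_k+k-1$, and let $\Omega_\beta\cong\CC^{|\beta|}$ be the space of tuples of polynomials
\[
\zeta^{b_k}+\sum_{l<b_k,\ l\notin\{b_1,\dots,b_N\}}\gamma_{kl}\zeta^l,\qquad k=1,\dots,N.
\]
This is a Schubert cell for the osculating flag at infinity. We use the transversality theorem of Mukhin, Tarasov and Varchenko in the following form.

\begin{thm}[\cite{MTV}]\label{thm:mtv}
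Suppose that $\sum_{i=1}^m|\alpha^i|=|\beta|$, and that $\zeta_1,\dots,\zeta_m$ are distinct real numbers. Then the map $\Omega_\beta\to J^m$ given by jets at the $\zeta_i$ is transverse to $\prod_iJ_{\alpha^i}$. The number of points in the preimage is the multiplicity of $V_\beta$ in $\bigotimes_iV_{\alpha^i}$.
\end{thm}

We also need to know when this multiplicity is nonzero. For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,N\}$, let $\sigma_I$ be the corresponding Schubert class on $\Gr(k,N)$, of codimension $\sum_j(i_j-j)$, and put
\[
\alpha(I)=\sum_{l\in I}\alpha_l-\frac kN|\alpha|.
\]
The next result combines the theorem of Klyachko with the saturation theorem of Knutson and Tao; see \cite{Bel} for a proof with any number of factors.

\begin{thm}[\cite{Kly}, \cite{KT}]\label{thm:horn}
Suppose that $\sum_i|\alpha^i|$ is divisible by $N$. Then $\bigotimes_iV_{\alpha^i}$ has a nonzero $\SL_N(\CC)$-invariant if and only if $\sum_i\alpha^i(I_i)\leq 0$ for all $0<k<N$ and all $k$-element subsets $I_i$ with $\prod_i\sigma_{I_i}\neq 0$.
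\end{thm}

\begin{lem}\label{lem:tensor}
Let $\eta$ be a nonzero ramification sequence, and let $\alpha^1,\dots,\alpha^m$ be types of weight at most $w$, with total weight $\Sigma$. Suppose that $\Sigma\equiv|\eta|\pmod N$ and $\Sigma\geq N^4|\eta|w$. If $\beta=\eta+(\Sigma-|\eta|)/N$, then $V_\beta$ occurs in $\bigotimes_iV_{\alpha^i}$.
\end{lem}

\begin{proof}
Put $\alpha^0_l=\eta_N-\eta_{N+1-l}$, so that $V_{\alpha^0}$ is dual to $V_\beta$ as a representation of $\SL_N(\CC)$. Since $|\beta|=\Sigma$, it suffices to check the inequalities of Theorem \ref{thm:horn} for $\alpha^0,\dots,\alpha^m$. For every $I$ we have $\alpha^0(I)\leq|\eta|$, and $\alpha^i(I)\leq w$ for $i\geq 1$. If $\alpha$ is a type, then
\[
N\alpha(\{1,\dots,k\})=-\sum_{l\leq k<l'}(\alpha_{l'}-\alpha_l)\leq-\alpha_N\leq-\frac{|\alpha|}N.
\]
If $\prod_i\sigma_{I_i}\neq 0$, at most $k(N-k)\leq N^2/4$ of the $I_i$ differ from $\{1,\dots,k\}$. Hence
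\[
\sum_{i=0}^m\alpha^i(I_i)\leq|\eta|-\frac{\Sigma}{N^2}+\frac{N^2}4\Bigl(w+\frac w{N^2}\Bigr)\leq|\eta|w\,\frac{5-3N^2}4<0.\qedhere
\]
\end{proof}

\subsection{The smoothing argument}

\begin{prop}\label{prop:split}
Suppose that $E$ is large, and that there is an unobstructed section with ramification sequences $\eta^1,\dots,\eta^m$. Let $\alpha^1,\dots,\alpha^n$ be types of weight at most $w$, and suppose that $\{1,\dots,n\}$ has a partition into sets $G_1,\dots,G_m$ such that for all $j$,
\[
\sum_{i\in G_j}|\alpha^i|\equiv|\eta^j|\pmod N\qquad\text{and}\qquad\sum_{i\in G_j}|\alpha^i|\geq N^4|\eta^j|w.
\]
Then there is an unobstructed section with ramification sequences $\alpha^1,\dots,\alpha^n$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:basepoints} and \ref{lem:tensor}, after adding zeros we have an unobstructed section whose ramification sequence $\beta^j$ at $q_j$ is such that $V_{\beta^j}$ occurs in $\bigotimes_{i\in G_j}V_{\alpha^i}$. Let $u_0$ be the corresponding point of $U=\cS_d\times C^m$, and choose distinct real numbers $\zeta_1,\dots,\zeta_n$.

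Fix $j$, and put $b_k=\beta^j_k+k-1$. For $u$ near $u_0$, let $z$ be a coordinate centered at the $j$th marked point of $u$. As in \eqref{eq:echelon}, the span of the coordinates of the section has a unique basis
\[
y_k=z^{b_k}+\sum_lc_{kl}(u)z^l,
\]
where here and below $l$ avoids $b_1,\dots,b_N$. Unobstructedness says that the $c_{kl}$ with $l<b_k$, taken over all $j$, vanish at $u_0$ and have independent differentials there. Set
\[
Y_k=\zeta^{b_k}+\sum_{l<b_k}\gamma_{kl}\zeta^l+\sum_{l>b_k}t^{l-b_k}c_{kl}(u)\zeta^l.
\]
This is holomorphic for $t$ small and $\zeta$ bounded. At $t=0$ it is the family $\Omega_{\beta^j}$. Hence by Theorem \ref{thm:mtv}, its jets at the $\zeta_i$ with $i\in G_j$ meet $\prod_{i\in G_j}J_{\alpha^i}$ transversely for some value of $\gamma$. If $t\neq 0$ and $\gamma_{kl}=t^{l-b_k}c_{kl}(u)$, then $Y_k(\zeta)=t^{-b_k}y_k(t\zeta)$.

We apply Lemma \ref{lem:rescale}, for all $j$ at once. For small $t\neq 0$, we obtain a section which has ramification sequence $\alpha^i$ at the point $z=t\zeta_i$ for each $i\in G_j$, and these conditions are transverse already as conditions on $u$. Since $\sum_i|\alpha^i|=\sum_j|\beta^j|$, there is no other ramification.
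\end{proof}

\section{Arbitrary monodromy}\label{sec:every}

In order to apply Proposition \ref{prop:split} to arbitrary types, we need an unobstructed section of small total weight, nearly all of whose weights are divisible by $N$. Throughout this section, we choose the degree of $E$ so that
\[
W_0=N^3g+\epsilon,\qquad 0\leq\epsilon<N.
\]
Then $\epsilon\equiv\delta(\rho)\pmod N$, and
\[
\mu(E)\geq N^2g-(N-1)(g-1)>(N+1)(g-1),
\]
so $E$ is large. We say that a nondegenerate section is \textbf{divisible} if its weight at every point other than $p_0$ is divisible by $N$.

\subsection{Existence of divisible sections}

\begin{prop}\label{prop:seed}
If $\tilde\rho$ is semisimple, then $E$ has a divisible section.
\end{prop}

\begin{proof}
Write $E=\bigoplus_iF_i^{\oplus m_i}$, where the $F_i$ are flat subbundles with irreducible, pairwise nonisomorphic monodromy. A section $v=(v_{ij})$ is degenerate if and only if it lies in a proper flat subbundle, that is, if and only if it is killed by a nonzero flat map to some $F_i$. By Schur's lemma, this happens if and only if $v_{i1},\dots,v_{im_i}$ are linearly dependent for some $i$.

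We have $h^0(F_i)\geq\mu(E)-g+1\geq N\geq m_i$. Changing the $v_{ij}$ by matrices $A_i\in\GL_{m_i}(\CC)$ multiplies $\Wr(v)$ by $\prod_i(\det A_i)^{\rk F_i}$. Thus the Wronskian defines a morphism
\[
\prod_i\Gr(m_i,H^0(F_i))\to\bigl|\det E\otimes K^{N(N-1)/2}\bigr|\cong\PP^{W_0-g},
\]
under which $\cO(1)$ pulls back to an ample line bundle. This morphism is therefore finite, and its image has dimension
\[
h^0(E)-\sum_im_i^2\geq\deg E-N(g-1)-N^2=W_0-N^2g.
\]

Choose a line bundle $A$ of degree $N^2g$ with $A^N(\epsilon p_0)\cong\det E\otimes K^{N(N-1)/2}$. The divisors $ND+\epsilon p_0$ with $D\in|A|$ form a closed subvariety of the same projective space, of dimension $N^2g-g$. The two dimensions add up to at least $W_0-g$, so the two subvarieties meet.
\end{proof}

\subsection{Removing obstructions}
We have no control over the section just constructed. We improve it by allowing one coordinate to acquire poles, while insisting that the new zeros of the Wronskian have multiplicity $N$.

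\begin{prop}\label{prop:unobstruct}
If $E$ has a divisible section, then some twist of $E$ has an unobstructed divisible section of total weight at most $2N^3W_0$.
\end{prop}

\begin{proof}
Let $v_0$ be the given section, with ramification sequences $\eta^j$ at points $q_j$. Let $\cN$ be the direct sum of the normal spaces to the $J_{\eta^j}$ at the jets of $v_0$, so that $\dim\cN=W_0$. A section $s$ of $E$ defined near the $q_j$, considered as a variation of $v_0$, has an image $\nu(s)\in\cN$. Let $Q=\cN/\nu(H^0(E))$, and $e=\dim Q\leq W_0$.

We first choose the poles. Consider pairs $(x,\ell)$, where $x\neq p_0$ is not one of the $q_j$, and $\ell\subseteq E|_x$ is a line not contained in the osculating hyperplane of $v_0$. Since $H^1(E)=0$, there is a meromorphic section $s_{x,\ell}$ of $E$ whose only pole is a simple pole at $x$ in the direction $\ell$. We claim that the classes of the $\nu(s_{x,\ell})$ span $Q$, even if $x$ is required to avoid any given finite set. Indeed, by Serre duality a nonzero linear form on $Q$ can be written as
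\[
s\mapsto\sum_j\operatorname{Res}_{q_j}\langle s,\tau\rangle,
\]
where $\tau$ is a nonzero meromorphic section of $E^\vee\otimes K$ with poles only at the $q_j$. Its value on $s_{x,\ell}$ is $-\operatorname{Res}_x\langle s_{x,\ell},\tau\rangle$, which is nonzero for general $(x,\ell)$.

We may thus choose pairs $(x_i,\ell_i)$ for $i=1,\dots,2e$, with the $x_i$ distinct, such that the first $e$ of the corresponding sections $s_i$ give a basis of $Q$, and so do the last $e$. Put
\[
H=H^0(E)\oplus\CC s_1\oplus\dots\oplus\CC s_{2e}.
\]
Then $\nu:H\to\cN$ is surjective, and remains so if any one $s_i$ is omitted. Hence a general element of its kernel has a pole at every $x_i$.

Next we set up the deformation. Near each $x_i$, choose a coordinate $z$ centered at $x_i$, and a flat frame whose last vector spans $\ell_i$. The conditions on $(x_i,\ell_i)$ say that for the coordinates of $v_0$, both $\Wr(y_1,\dots,y_{N-1})$ and $h:=\Wr(y_1,\dots,y_N)$ are nonzero at $x_i$. Put $b=N^2-N+1$. Let $\widetilde E\supseteq E$ be the bundle whose sections are allowed a pole of order at most $b$ in the last coordinate at each $x_i$. For $v\in H^0(\widetilde E)$, the function $z^{N^2}\Wr(v)$ is holomorphic near $x_i$. We consider $v\in H^0(\widetilde E)$ near $v_0$, together with monic polynomials $P_1,\dots,P_{2e}$ of degree $N$ near $z^N$, and we impose the conditions:
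\begin{itemize}
\item[(a)] the jet of $v$ at each $q_j$ lies in $J_{\eta^j}$;
\item[(b)] near each $x_i$, the remainder of $z^{N^2}\Wr(v)$ on division by $P_i^N$ is zero.
\end{itemize}
These are satisfied by $v=v_0$ and $P_i=z^N$. At this point, the variation of the remainder in (b) is $z^{N^2}$ times the principal part of
\[
\Wr(y_1,\dots,y_{N-1},\dot y_N)-Nhz^{-N}\dot P_i.
\]
If $\dot y_N$ has a pole of order $l\geq 1$, the first term has a pole of order exactly $l+N-1$. The second term gives an arbitrary principal part of order at most $N$. Since $H^1(E)=0$, the principal parts of $\dot y_N$ at the various $x_i$ can be chosen freely.

It follows that the equations (b) have independent differentials. Their common kernel projects isomorphically onto $H$, and on it we have $\dot P_i(0)\neq 0$ if and only if $\dot v$ has a pole at $x_i$. The differential of (a) is $\nu$. Therefore (a) and (b) together have independent differentials, and the manifold which they cut out contains an arc $(v_t,P_{i,t})$ through our point with $\frac{d}{dt}P_{i,t}(0)\neq 0$ at $t=0$ for every $i$.

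We now determine the ramification of $v_t$, for small $t\neq 0$. The polynomial $t^{-1}P_{i,t}(t^{1/N}\zeta)$ tends to $\zeta^N$ plus a nonzero constant, so $P_{i,t}$ has $N$ distinct nonzero roots. By Rouch\'e's theorem, $z^{N^2}\Wr(v_t)$ has exactly $N^2$ zeros near $x_i$, so it is a unit times $P_{i,t}^N$. The Wronskian of the first $N-1$ coordinates is still a unit. Hence $v_t$ has ramification sequence $(0,\dots,0,N)$ at each root, and its last coordinate has a pole of order exactly $b$ at $x_i$. As a section of $E(b\sum_ix_i)$, it therefore has ramification sequence
\[
\omega=(0,b-1,\dots,b-1)
\]
at $x_i$, of weight $N(N-1)^2$. Each cluster has total weight $N^2+N(N-1)^2=Nb$,so by \eqref{eq:plucker} we have accounted for all of the ramification. Thus $v_t$ is divisible, and its total weight is
\[
W_0+2eNb\leq W_0(1+2Nb)\leq 2N^3W_0.
\]

It remains to check that $v_t$ is unobstructed, and we use Remark \ref{rem:stages}. The manifold $J_\omega$ is open in the locus of tuples spanning a line modulo $z^b$. Since $H^1(E)=0$, sections of $E(b\sum_ix_i)$ have arbitrary jets modulo $z^b$ at the $x_i$, so the conditions at these points are transverse. They are satisfied by all sections of $\widetilde E$ near $v_t$.

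We restrict to such sections, fix the $q_j$ and the $x_i$, and let the remaining marked points move. These points are the roots of the $P_i$, and being distinct they are local coordinates on the space of monic polynomials. By the Chinese remainder theorem, the equations (b) differ by an invertible matrix from the first $N$ Taylor coefficients of $\Wr(v)$ at each root. These coefficients vanish on $J_{(0,\dots,0,N)}$, which has codimension $N$. Since (a) and (b) still have independent differentials for small $t$, the remaining conditions are transverse as well.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Conjugating by a one-parameter subgroup adapted to a Jordan--H\"older filtration, we obtain a holomorphic family $\tilde\rho_t$ with $\tilde\rho_0$ semisimple, and $\tilde\rho_t$ conjugate to $\tilde\rho$ for $t\neq 0$. The scalar monodromy around $p_0$ is constant in this family. By Propositions \ref{prop:seed} and \ref{prop:unobstruct}, the representation $\tilde\rho_0$ has an unobstructed divisible section. By Lemma \ref{lem:open}, $\tilde\rho$ has an unobstructed section with the same ramification sequences $\eta^1,\dots,\eta^m$. We number them so that $N$ divides $|\eta^j|$ for $j\geq 2$. Then $|\eta^1|\equiv\delta(\rho)\pmod N$.

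Put $w=\max_i|\alpha^i|$. Since $W_0\leq\frac98N^3g$ and $N^4+N\leq\frac98N^4$, our hypothesis gives
\begin{equation}\label{eq:supply}
\sum_i|\alpha^i|\geq 3N^{10}gw\geq(N^4+N)w\sum_j|\eta^j|.
\end{equation}

Among any $N$ of the $\alpha^i$, there is a nonempty subset whose total weight is divisible by $N$, and this weight is at most $Nw$. For each $j\geq 2$ in turn, we form a set $G_j$ by collecting such subsets of the unused types, stopping as soon as the total weight is at least $N^4|\eta^j|w$. The weight of $G_j$ is then at most $(N^4+N)|\eta^j|w$. By \eqref{eq:supply}, the unused types always have total weight at least $(N^4+N)|\eta^1|w$. In particular there are always at least $N$ of them, so the process can be completed. Let $G_1$ consist of the remaining types. By $(*)$, their total weight is congruent to $|\eta^1|$ modulo $N$.

Proposition \ref{prop:split} now gives an unobstructed section with ramification sequences $\alpha^1,\dots,\alpha^n$. This section has no zeros, so the nearby points of $\cS_d$ correspond precisely to the nearby equivariant maps. The assertion on smoothness and dimension then follows from Definition \ref{def:unobstructed} and \eqref{eq:dim}.
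\end{proof}

Corollary \ref{cor:series} follows at once: when $\rho$ is trivial, an equivariant map is a nondegenerate map $C\to\PP^r$, and its degree is determined by the Pl\"ucker formula.

\end{document}
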